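# Magnitude homology as Hochschild homology: a proof by one quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asao proved that the magnitude homology of a category enriched over filtered sets is the Hochschild homology of its graded category algebra, with suitable coefficients. We give a short proof from the definitions, with no finiteness assumption. The normalized magnitude complex is the quotient of the Hochschild complex by certain "bad" words. A bad word stays bad when a letter is appended, and this makes the kernel contractible.

## 1. Known results and what is new

Magnitude homology is due to Hepworth and Willerton [HW] and to Leinster and Shulman [LS], who related it to the Hochschild homology of enriched categories. The ring-theoretic description considered here is Theorem 1.1 of Asao [A]. I know of two routes to it.

**Asao's proof** [A, §4.3] embeds the unnormalized chains of the nerve in a Hochschild complex. It contracts the cokernel by inserting an identity at the first position where a tensor is not composable, an idea Asao credits to Grigor'yan, Muranov and Yau. The verification of this homotopy is left to the reader. The proof then deduces quasi-isomorphisms on the filtration levels, applies the five lemma, and obtains homotopy equivalences from Whitehead's theorem. The simplicial normalization theorem supplies the last step, to the magnitude complex.

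**The resolution argument** compares the ordinary bar resolution with the bar resolution relative to the subring spanned by the identities. One shows that both are projective resolutions, applies the comparison theorem, and normalizes. Cibils and Redondo [CR, Proposition 2.7] give this comparison for linear categories over a field with finitely many objects. Asao and Ivanov [AI] describe magnitude homology as a derived functor, and as Tor over a ring for finite quasimetric spaces. Asao and Wakatsuki [AW, §§2.2 and 3] give a short account of that finite case.

**What is new here is the proof, not the theorem.** We treat non-composable tensors and tensors containing an identity as a single kind of defect, and remove both with one contraction. As a result:

- We never locate a first defect or follow its position under the face maps. We only append an identity at the end of a word.
- There is no separate normalization step.
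- There are no resolutions to compare, and no long exact sequence, five lemma or Whitehead theorem.
- Infinitely many objects and non-identity morphisms of degree zero need no extra argument.

Two ingredients are classical bar-complex techniques [M, Chapters IX–X], which also underlie the resolution argument. They are the contraction that appends a unit and the recursion that makes a homotopy linear over the ring. Both are verified below, and the proof uses no cited result.

## 2. Definitions and statement

Let $C$ be a small category enriched over filtered sets. As in [A], each morphism $f$ has a source $sf$, a target $tf$ and a degree $|f|\in\mathbb R_{\ge0}$, with
$$|1_x|=0,\qquad |g\circ f|\le |f|+|g|.$$
Nothing else is assumed.

### The magnitude complex

The group $\mathrm{MC}^\ell_nC$ is free abelian on the composable strings $(f_1,\dots,f_n)$ of non-identity morphisms with $\sum|f_i|=\ell$. For $n=0$ the strings are the objects, with total degree $0$. The differential is the alternating sum of the faces in the nerve, omitting each face that lowers the total degree or contains an identity. The homology is $\mathrm{MH}^\ell_\bullet C$.

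### The algebras

Call objects and morphisms *letters*. For an object $x$, put $sx=tx=x$ and $|x|=0$. The product $ab$ of two letters, not both objects, is zero if $ta\ne sb$. Otherwise it is given by
$$fg=g\circ f,\qquad xf=tf,\qquad fy=sf,$$
where $f,g$ are morphisms and $x,y$ are objects. This defines the category algebra $P=\mathbb Z\operatorname{Mor}C$, and a left and a right action of $P$ on $S=\mathbb Z\operatorname{Ob}C$.

The associated graded ring $A=\operatorname{Gr}P$ and its actions on $S$ are obtained by keeping a product when $|ab|=|a|+|b|$, and replacing it by zero otherwise. For either ring,
$$M=\mathbb Z(\operatorname{Ob}C\times\operatorname{Ob}C)$$
is a bimodule, with $f(y,x)=(fy,x)$ and $(y,x)f=(y,xf)$. In [A], $P$ and $M$ are written $P_C(\mathbb Z)$ and $M_C(\mathbb Z)$.

In [A], the action of $\operatorname{Gr}P$ is said to be defined "similarly" to that of $P$. This must mean the graded action just described, which is the one used in the proof there. The ungraded formulas would not define a module in general: two points at distance $1$, with arrows $f\colon x\to y$ and $g\colon y\to x$, would give $(xf)g=x$ but $x(fg)=0$.

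Apart from associativity, we use three evident rules. Here $a,b$ are letters and $f$ is a morphism.

- **(R1)** $ab=0$ if $ta\ne sb$.
- **(R2)** $t(af)=tf$ and $s(fb)=sf$, whenever the product in question is nonzero.
- **(R3)** $a\,1_{ta}=a$ and $1_{sb}\,b=b$.

The rings have no unit when $C$ has infinitely many objects. No unit will be needed.

### The Hochschild complex

For $N=S$ or $N=A$, put $B_n(N)=S\otimes A^{\otimes n}\otimes N$ for $n\ge0$. It has a basis of *words*
$$[a_0|a_1|\cdots|a_n|a_{n+1}].$$
The first letter is an object, and the *inner* letters $a_1,\dots,a_n$ are morphisms. The last letter is an object if $N=S$ and a morphism if $N=A$. The differential is zero for $n=0$. For $n\ge1$ it is
$$\partial=\sum_{i=0}^n(-1)^id_i,\qquad d_i[a_0|\cdots|a_{n+1}]=[a_0|\cdots|a_ia_{i+1}|\cdots|a_{n+1}].$$

The Hochschild complex $\mathrm{HC}_n(A,M)=A^{\otimes n}\otimes M$ is exactly $B(S)$, under the change of notation
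$$f_1\otimes\cdots\otimes f_n\otimes(y,x)=[x|f_1|\cdots|f_n|y].$$
The complex $\mathrm{HC}(P,M)$ has the same description, using the ungraded products.

The *length* of a word is the sum of the degrees of its letters. The words of length at most $\ell$ span a subcomplex $F_\ell\mathrm{HC}$, and $F_\ell\mathrm{HH}$ is the image of its homology in Hochschild homology. For complexes and for homology, write $\operatorname{Gr}_\ell=F_\ell/\bigcup_{\ell'<\ell}F_{\ell'}$.

We prove Theorem 1.1 of [A] together with its chain-level form from [A, §4.3].

> **Theorem (Asao).** For every $C$ and every $\ell\ge0$, the complexes $\mathrm{MC}^\ell_\bullet C$ and $\operatorname{Gr}_\ell\mathrm{HC}_\bullet(P,M)$ are chain homotopy equivalent. Moreover,
> $$\mathrm{MH}^\ell_\bullet C\cong\operatorname{Gr}_\ell\mathrm{HH}_\bullet(\operatorname{Gr}P,M),\qquad \bigoplus_{\ell\ge0}\mathrm{MH}^\ell_\bullet C\cong\mathrm{HH}_\bullet(\operatorname{Gr}P,M).$$

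## 3. Proof

Call a word *broken* if $ta_k\ne sa_{k+1}$ for some $k$. Call it *bad* if it is broken or one of its inner letters is an identity. Let $K(N)\subset B(N)$ be the span of the bad words.

### Step 1. The magnitude complex is $B(S)/K(S)$

First, $K(N)$ is a subcomplex. If a word is broken at $k$, then $d_k$ kills it by (R1), and its other nonzero faces are broken by (R2). If an unbroken word has an inner identity $a_k$, then the terms $d_{k-1}$ and $d_k$ cancel by (R3), and its other nonzero faces retain that inner identity.

The words of $B(S)$ that are not bad are the words $[x|x]$ and $[sf_1|f_1|\cdots|f_n|tf_n]$, where the $f_i$ are composable non-identities. On these words $d_i$ is the $i$th face of the nerve if that face preserves length, and is zero otherwise. So the quotient map is a length-preserving chain map
$$q\colon B(S)\longrightarrow B(S)/K(S)=\bigoplus_\ell\mathrm{MC}^\ell C.$$

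### Step 2. $K(A)$ has an $A$-linear contraction

For a bad word $w\in B_n(A)$ with last letter $g$, put
$$c(w)=(-1)^{n+1}[\,w\,|\,1_{tg}\,].$$
The longer word is still bad. Its last face is $w$, by (R3). Its other faces are the words $[d_iw|1_{tg}]$, and a nonzero $d_iw$ still ends in a letter with target $tg$, by (R2). Hence
$$\partial c+c\partial=1\quad\text{on }K(A).\tag{1}$$
This includes $n=0$: a bad word $[x|g]$ is broken, so the extra face $[xg|1_{tg}]$ vanishes.

The ring $A$ acts on the complex $K(A)$ by right multiplication on the last letter. Badness depends on that letter only through its source. So each bad word is uniquely of the form $ug$, where $u=[\,\cdots|1_y]$ is a bad word ending in an identity and $g$ is a morphism with source $y$. Starting from $h=0$ on $K_{-1}(A)=0$, define $h\colon K_n(A)\to K_{n+1}(A)$ recursively by
$$h(ug)=c(u-h\partial u)\,g.\tag{2}$$
This map is right $A$-linear by associativity, and it preserves length by induction.

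Suppose that $\partial h+h\partial=1$ in degree $n-1$, which is trivially true for $n=0$. Then $z=u-h\partial u$ is a cycle, so $\partial c(z)=z$ by (1). Therefore
$$\partial h(ug)=zg=ug-h\partial(ug).$$
Thus $\partial h+h\partial=1$ in every degree.

### Step 3. $K(S)$ is contractible

By associativity, multiplication defines a chain map
$$\mu\colon K(A)\otimes_AS\longrightarrow K(S),\qquad [\,\cdots|g]\otimes x\longmapsto[\,\cdots|gx].$$
In the notation of Step 2, we have $ug\otimes x=u\otimes gx$, and $gx$ is either $y$ or $0$. So the elements $[\,\cdots|1_y]\otimes y$ span the domain. The map $\mu$ sends them bijectively to the basis of bad words $[\,\cdots|y]$, so it is an isomorphism. It carries $h\otimes1$ to a length-preserving contraction $H$ of $K(S)$.

### Step 4. Conclusion

Extend $H$ to $B(S)$ by zero on the words that are not bad. The chain map $1-\partial H-H\partial$ vanishes on $K(S)$, so it equals $jq$ for a length-preserving chain map $j$. Since $qH=0$, we have $qjq=q$. As $q$ is surjective,
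$$qj=1,\qquad 1-jq=\partial H+H\partial.\tag{3}$$

The complex $B(S)=\mathrm{HC}(A,M)$ is the direct sum of its subcomplexes $B^\ell$ spanned by the words of length $\ell$. By (3), $q$ restricts to a homotopy equivalence $B^\ell\simeq\mathrm{MC}^\ell C$. The direct sum decomposition also gives
$$\operatorname{Gr}_\ell\mathrm{HH}_\bullet(A,M)=\mathrm H_\bullet(B^\ell),\qquad \mathrm{HH}_\bullet(A,M)=\bigoplus_\ell \mathrm H_\bullet(B^\ell).$$
This proves both isomorphisms.

Finally, $B^\ell=\operatorname{Gr}_\ell\mathrm{HC}(P,M)$. Both have the words of length $\ell$ as a basis, and both differentials discard exactly the products that lower degree. This proves the chain-level assertion. ∎

## 4. The unnormalized and filtered forms

The same proof gives the intermediate comparisons in [A, §4.3], although the theorem no longer depends on them.

**Unnormalized chains.** Read "bad" as "broken" throughout. The quotient in Step 1 is then the unnormalized magnitude complex, and Steps 2–4 are unchanged. The unbroken words form a subcomplex on which $H$ vanishes, so $j$ is the inclusion of that subcomplex.

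**Filtered chains.** Use the products of $P$ in place of those of $A$. Rules (R1)–(R3) still hold. The quotient in Step 1 becomes the chain complex of the nerve of $C$, normalized or unnormalized according to the meaning of "bad". The derivation of (3) is unchanged, except that the maps need not preserve length.

The maps $\partial$, $c$ and $\mu$ do not increase length, and right multiplication by $g$ increases it by at most $|g|$. By induction in (2), $h$ does not increase length, and so neither do $H$ and $j$. Thus (3) is a filtered chain homotopy equivalence between $\mathrm{HC}(P,M)$ and the chains of the nerve. It restricts to a homotopy equivalence on every $F_\ell$.
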